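\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ss}{\mathbb S}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Tn}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\fin}{f^{in}}
\newcommand{\ct}{c_\theta}
\newcommand{\st}{s_\theta}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Non-cutoff Boltzmann with polynomial tails]
{A direct energy method for the non-cutoff Boltzmann equation with polynomial tails}
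\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso, Morimoto, Sun and Yang on global
well-posedness and exponential decay for the non-cutoff Boltzmann equation near a Maxwellian
$\mu$, with hard potentials, any angular singularity, and perturbations of polynomial decay.
It rests on two observations. With the weight $(\mu+\eps\jb v^{-2k})^{-1}$, the quadratic form
of the linearized operator is exactly the sum of its Gaussian form and its polynomial form.
This replaces the enlargement and the regularization of the semigroup. Also, the collision
operator is bounded by its own Dirichlet form with no loss of weight, so that the global
solution comes from a single contraction.

{\bf key words:} polynomial weight, coercivity, sector condition, energy method.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

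We study the Boltzmann equation $\del_tF+v\cdot\nabla_xF=Q(F,F)$ for
$x\in\T^3=(\R/\ZZ)^3$ and $v\in\R^3$, where
\[
Q(G,F)=\int_{\R^3}\int_{\Ss^2}b(\cos\theta)|v-v_*|^\gamma\,(G_*'F'-G_*F)\dd\sigma\dd v_*,
\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma ,
\]
and $\theta$ is the angle between $\sigma$ and $v-v_*$. As usual, $b$ is supported in
$\theta\le\pi/2$. We assume
\begin{equation}\label{eq:kernel}
0<\gamma\le1,\qquad 0<s<1,\qquad
\beta(\theta):=2\pi b(\cos\theta)\sin\theta\asymp\theta^{-1-2s}\quad\text{on }(0,\pi/2].
\end{equation}
With $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $F=\mu+f$, the Cauchy problem reads
\begin{equation}\label{eq:main}
\del_tf+v\cdot\nabla_xf=Lf+Q(f,f),\qquad f|_{t=0}=\fin,\qquad Lf=Q(\mu,f)+Q(f,\mu).
\end{equation}
Alonso, Morimoto, Sun and Yang \cite{AMSY} solved it globally for small data with two
derivatives in $x$ and polynomial decay in $v$. Our purpose is to give a simpler proof.

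Polynomial decay causes two difficulties. First, $L$ is symmetric and non-positive in
$L^2(\mu^{-1}\dd v)$, but with a polynomial weight it is coercive only up to a large term of
lower order. Second, the standard bound for $(Q(g,f),h)$ involves
$\|f\|_{H^s_{\gamma/2+2s}}\|h\|_{H^s_{\gamma/2}}$, which is $2s$ powers of $v$ more than the
dissipation provides. The equation is therefore usually treated as quasilinear, with weights that
decrease with the number of derivatives and with a separate local theory.

We recall how these difficulties have been handled. The theory with Gaussian tails is due to
Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY}. The proof in
\cite{AMSY} transfers the spectral gap to polynomial weights by the method of
Gualdani--Mischler--Mouhot \cite{GMM}. It then proves, by pseudo-differential calculus, that the
semigroup regularizes data of negative order, and builds a norm from the semigroup.
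H\'erau--Tonon--Tristani \cite{HTT}, for $s<1/2$, and Cao--He--Ji \cite{CHJ}, for soft
potentials, use the same kind of scheme. Carrapatoso--Gervais \cite{CG} and Cao--Duan--Li
\cite{CDL} work in the whole space and follow Caflisch \cite{Caf}. They solve a coupled system for
a polynomial and a Gaussian component, and apply the Gaussian non-cutoff theory to the latter.
Silvestre--Snelson \cite{SS} obtain existence in weighted $L^\infty$ quickly, but from the deep
theorems on conditional regularity and on trend to equilibrium for large data.

Our proof uses none of these theories. It has three components.

The first is the weight $1/m$, where $m=\mu+\eps\jb v^{-2k}$. It defines a norm equivalent to the
polynomial one. The expression $(L(m\phi),\phi)$ is \emph{linear in $m$}, so for $f=m\phi$,
\begin{equation}\label{eq:key}
(Lf,f/m)=\big(L(\mu\phi),\phi\big)+\eps\big(L(\jb v^{-2k}\phi),\phi\big).
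\end{equation}
There are no cross terms. The first term has the classical spectral gap. The second is coercive
up to a term of lower order, which now carries the small factor $\eps$. The usual energy method
then applies directly (Proposition~\ref{prop:mixed} and Theorem~\ref{thm:linear}). The closest
earlier idea we know is due to Jiang--Shao--Wei--Zhang--Zhou \cite{JSWZZ}. For a cutoff operator
with very hard potentials, they prove coercivity with a weight that is Gaussian on a large ball
and has a polynomial tail. The additive form of $m$ is what reduces this step to one identity. One
may view \eqref{eq:key} as a static version of Caflisch's decomposition.

The second is a sector condition: $(Q(g,f),h)$ is bounded by the Dirichlet forms of $f$ and $h$
with no loss of weight (Proposition~\ref{prop:sector}). For fixed $v_*$ a collision is a rotation
followed by a dilation, as in the geometric decomposition of He \cite{He}. We diagonalize both
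exactly. This makes \eqref{eq:main} a semilinear problem. To our knowledge, the sector condition
in this form and the use of \eqref{eq:key} are new.

The third consists of known ideas, for which we give short proofs. The dissipation norm and its
comparison property (Proposition~\ref{prop:compare}) go back to \cite{AMUXY}; see also
\cite{AMSY,HTT,CG}. The expansion of the weight, the damping extracted from $\cos^k\frac\theta2$,
and the use of the negative part to prove $F\ge0$ follow \cite{AMSY}. The moment correction to
the energy is Kawashima's \cite{Kaw}. No result of \cite{AMSY} is used. From kinetic theory we
quote only Bobylev's identity, Carleman's representation, and the spectral gap for a
\emph{cutoff} kernel.

\subsection*{Function spaces}
Let $\jb v=(1+|v|^2)^{1/2}$, $\|f\|_{L^p_k}=\|\jb v^kf\|_{L^p(\R^3)}$ and
$\|f\|_{H^r_k}=\|\jb v^kf\|_{H^r(\R^3)}$. The pairing of $L^2(\R^3_v)$ is written
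$(\cdot,\cdot)$. Fix $k_0\ge k_1\ge k_2\ge9$ and define the space $Y$ by
\begin{equation}\label{eq:Y}
\|f\|_Y^2=\sum_{|\alpha|\le2}\|\del_x^\alpha f\|^2_{L^2_xL^2_{k_{|\alpha|}}}.
\end{equation}
The space $Y_l$ of \cite{AMSY} is the case $k_j=m_0(l-j)$, where $m_0>\max\{4s,1\}$. Thus every
$l\ge11$ is covered, and equal weights are allowed as well. A \emph{weak solution} is a function
$f\in L^\infty(0,T;Y)$, for each finite $T$ considered, that solves \eqref{eq:main} in
distributions. We always take its representative that is weakly continuous in $t$.

As in \cite{AMSY}, there is a local result and a global one. Both assume \eqref{eq:kernel}.

\begin{thm}\label{thm:local}
For each $T>0$ there are $\eps_0,\eps_1,C>0$ with the following property. If
$\|\fin\|_Y\le\eps_0$, then \eqref{eq:main} has exactly one weak solution on $[0,T]$ with
$\sup_t\|f\|_Y\le\eps_1$. It satisfies
\[
\sup_{t\le T}\|f\|_Y^2+\sum_{|\alpha|\le2}\int_0^T
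\|\del^\alpha_xf\|^2_{L^2_xH^s_{k_{|\alpha|}+\gamma/2}}\dd t\le C\|\fin\|_Y^2 .
\]
\end{thm}

\begin{thm}\label{thm:global}
There are $\eps_0,\lambda,C>0$ with the following property. Suppose that $\mu+\fin\ge0$,
$\|\fin\|_Y\le\eps_0$ and
\begin{equation}\label{eq:moments}
\int_{\T^3}\int_{\R^3}\fin\,p\dd v\dd x=0\qquad\text{for }p=1,\ v_1,\ v_2,\ v_3,\ |v|^2 .
\end{equation}
Then \eqref{eq:main} has exactly one weak solution on $[0,\infty)$ with $F=\mu+f\ge0$. It belongs
to $C([0,\infty);Y)$, and
\[
\|F(t)-\mu\|_Y\le Ce^{-\lambda t}\|\fin\|_Y,\qquad t\ge0 .
\]
\end{thm}

\begin{rmk}
In the arXiv statement of \cite[Theorem 1.2]{AMSY}, the functions $p$ are printed with an extra
factor $\mu$. The intended condition is \eqref{eq:moments}, as the projection in Section 4 there
shows. These five moments are conserved, so \eqref{eq:moments} is necessary for decay.
\end{rmk}

Section~\ref{sec:useful} fixes the notation and the basic tools. The collision operator is
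bounded in Section~\ref{sec:upper}, and the coercivity of $L$ is proved in
Section~\ref{sec:coercive}. Section~\ref{sec:energy} treats the linear equation and
Section~\ref{sec:existence} the nonlinear one. The appendix shows that uniqueness needs no
regularity in $v$ of the competing solution. It plays no part in existence, decay or
non-negativity.

\section{Some useful estimates}\label{sec:useful}

Implicit constants depend only on the kernel and on the exponents of the weights, unless stated
otherwise. Put $u=v-v_*$, $\ct=\cos\frac\theta2$ and $\st=\sin\frac\theta2$. Write
$\sigma=\cos\theta\,u/|u|+\sin\theta\,\omega$, and let $\dd\omega$ be the uniform probability
measure on the unit circle orthogonal to $u$. Then
\begin{equation}\label{eq:vprime}
v'=v-\st^2u+\ct\st|u|\omega,\qquad |v'-v|=\st|u|,\qquad |v'-v_*|=\ct|u| .
\end{equation}
We often use $|u|\le\jb v\jb{v_*}$ and $|u|\le\sqrt2\jb{v'}\jb{v_*}$. For fixed $\theta$ and
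$a\ge0$, polar coordinates about $v_*$, respectively about $v$, give the two changes of variables
\begin{equation}\label{eq:change}
\iint|u|^ah'\dd\omega\dd v=\ct^{-3-a}\int|u|^ah\dd v,\qquad
\iint|u|^ah'\dd\omega\dd v_*=\st^{-3-a}\int|u|^ah_*\dd v_* .
\end{equation}
We abbreviate
\[
\int\Phi\dd\nu=\int_0^{\pi/2}\beta(\theta)\Big[\iiint\Phi\dd\omega\dd v_*\dd v\Big]\dd\theta,
\qquad b_2=\int_0^{\pi/2}\beta(\theta)\st^2\dd\theta<\infty .
\]
The integral in $\theta$ is always taken last, and in this sense it will always converge
absolutely. The collision operator is understood in its weak form
\begin{equation}\label{eq:weak}
(Q(g,f),h)=\int|u|^\gamma g_*f\,(h'-h)\dd\nu .
\end{equation}
Let $q\in C_c^\infty$, or let $q$ be a polynomial of degree at most $3$. By \eqref{eq:vprime} and
Taylor's formula, $|\int(q'-q)\dd\omega|\le C_q\theta^2(\jb v+\jb{v_*})^3$. Hence
\begin{equation}\label{eq:poly}
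|(Q(g,f),q)|\le C_q\|g\|_{L^1_4}\|f\|_{L^1_4}.
\end{equation}

Let $p_1,\dots,p_5$ be a real orthonormal basis of $\operatorname{Span}\{1,v_1,v_2,v_3,|v|^2\}$
in $L^2(\mu\dd v)$, and let $P$ be the orthogonal projection onto this space. Set
$\pi f=\mu\sum_j(f,p_j)p_j$ and $f^\perp=f-\pi f$. The collisional symmetries give
$\pi Q(f,f)=0$ and $\pi L=L\pi=0$.

We quote the classical spectral gap \cite{Grad,BM}: there is $\lambda_0>0$ such that
\begin{equation}\label{eq:gap}
(Lf,f/\mu)=-\frac14\int|u|^\gamma\mu\mu_*(\phi'+\phi'_*-\phi-\phi_*)^2\dd\nu
\le-\lambda_0\int\frac{|f^\perp|^2}\mu\dd v,\qquad f=\mu\phi\in C_c^\infty .
\end{equation}
Only the case of a constant angular kernel is needed. Indeed, the integrand is non-negative and
even in $\sigma$, and $b$ is bounded below for $\theta\le\pi/2$.

For a function or a point mass $g$, define
\[
N_g(h)^2=\iint|u|^\gamma|g_*|h^2\dd v_*\dd v,\qquad
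D_g(h)^2=\int|u|^\gamma|g_*|(h'-h)^2\dd\nu,\qquad \Tn h_g^2=N_g(h)^2+D_g(h)^2 .
\]
Note that $N_g(h)^2\le\|g\|_{L^1_1}\|h\|^2_{L^2_{\gamma/2}}$ and
$N_\mu(h)\asymp\|h\|_{L^2_{\gamma/2}}$. By Fatou's lemma, $\{h:\Tn h_\mu<\infty\}$ is a Hilbert
space. Let $V$ be the closure of $C_c^\infty$ in it, with $\|h\|_V=\Tn h_\mu$, so that
$V\subset L^2\subset V^*$. Define $V_k$ and $V_k^*$ by $\|f\|_{V_k}=\|\jb v^kf\|_V$ and
$\|S\|_{V_k^*}=\|\jb v^kS\|_{V^*}$.

\begin{lem}\label{lem:V}
{\rm(a)} If $h$ is $C^1$ away from $z$, then
$\Tn h_{\delta_z}^2\lesssim\int|v-z|^\gamma(h^2+|v-z|^2|\nabla h|^2)\dd v$. Consequently
$H^1_2\subset V$.

{\rm(b)} If $\chi$ is smooth and $|\chi|+\jb v|\nabla\chi|\le1$, then multiplication by $\chi$
has norm $\lesssim1$ on $V$ and on $V^*$.

{\rm(c)} Let $h_-=\max\{-h,0\}$. If $h_n\to h$ in $V$, then $h_-\in V$ and
$(h_n)_-\rightharpoonup h_-$ weakly in $V$.
\end{lem}

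\begin{proof}
Fix $\omega$ and let the angle $\vartheta$ run from $0$ to $\theta$. The point $v'(\vartheta)$
moves from $v$ to $v'$ with speed $|u|/2$. Hence
$(h'-h)^2\le\theta\int_0^\theta|u|^2|\nabla h(v'(\vartheta))|^2\dd\vartheta$, and
\eqref{eq:change} gives the inequality in (a). Integrating it against $\mu(z)\dd z$ gives the
embedding. The same path gives $|\chi'-\chi|\le\theta\jb{v_*}$, which proves (b). For (c), note
that $\Tn{h_-}_\mu\le\Tn h_\mu$ and $(h_n)_-\to h_-$ in $L^2$. If $h_n\in C_c^\infty$, then
$(h_n)_-\in H^1_2\subset V$. Weak compactness gives $h_-\in V$, and then the general statement.
\end{proof}

\begin{lem}\label{lem:chain}
Let $f\in L^2(0,T;L^2_xV)$ and $S=(\del_t+v\cdot\nabla_x)f\in L^2(0,T;L^2_xV^*)$. Then
$f\in C([0,T];L^2_{x,v})$, and
\[
\frac12\ddt\|f\|^2_{L^2_{x,v}}=\int_{\T^3}(S,f)\dd x,\qquad
\frac12\ddt\|f_-\|^2_{L^2_{x,v}}=-\int_{\T^3}(S,f_-)\dd x .
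\]
\end{lem}

\begin{proof}
Mollify $f$ and $S$ in $x$, and multiply them by a smooth cutoff $\chi(v/n)$. By
Lemma~\ref{lem:V}(b), the resulting $f_n,S_n$ converge to $f,S$ in the stated spaces. Now
$v\cdot\nabla_xf_n\in L^2_{t,x,v}$, so $\del_tf_n\in L^2(0,T;L^2_xV^*)$. The usual approximation
by functions smooth in $t$ \cite[Chapter 1]{LM} gives both identities for $f_n$, and the transport
term integrates to zero. The first identity for $f_n-f_{n'}$ shows that $f_n$ is Cauchy in
$C([0,T];L^2_{x,v})$. Let $n\to\infty$. In both limits, negative parts converge weakly in
$L^2_{t,x}V$, as in Lemma~\ref{lem:V}(c).
\end{proof}

\section{Upper bounds on $Q$}\label{sec:upper}

We begin with the sector condition. The reason it holds is that a collision dilates by a factor
$1-O(\theta^2)$, so the skew part of the operator has order $s$ and not $2s$.

\begin{prop}\label{prop:sector}
Whenever the right side is finite, $|(Q(g,f),h)|\lesssim\Tn f_g\Tn h_g$.
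\end{prop}

\begin{proof}
By Cauchy--Schwarz in $v_*$ and translation, it suffices to take $g=\delta_0$. Let
$\mathcal H=L^2(|v|^\gamma\dd v)$, $\kappa=(3+\gamma)/2$ and $S_\theta h=\int h'\dd\omega$. We
must bound $\int\beta\,|(f,S_\theta h-h)_{\mathcal H}|\dd\theta$.

The operator $S_\theta$ is the mean over circles of angular radius $\theta/2$ on spheres about
the origin, composed with the dilation $v\mapsto\ct v$. The map
$h\mapsto e^{\kappa r}h(e^r\,\cdot\,)$ is unitary from $\mathcal H$ to $L^2(\R\times\Ss^2)$. Take
the Fourier transform in $r$, with dual variable $\tau$, and expand in spherical harmonics of
degree $j$. By the Funk--Hecke formula, $\ct^\kappa S_\theta$ becomes multiplication by
\[
a_\theta=e^{-it\tau}P_j(\ct),\qquad t=-\log\ct ,
\]
where the Legendre polynomial $P_j(\ct)$ lies in $[-1,1]$. Therefore
\[
|\Im a_\theta|\le|\sin t\tau|,\qquad 1-\Re a_\theta\ge1-|\cos t\tau|\ge\tfrac12\sin^2t\tau .
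\]
Since $t\asymp\theta^2$ and ${\rm d}t\asymp\theta\dd\theta$, we have
$\beta\dd\theta\asymp t^{-1-s}\dd t$ on $0<t\le\frac12\log2$. As $s<1$, scaling gives
\[
\int\beta\,|\sin t\tau|\dd\theta\lesssim|\tau|^s\lesssim1+\int\beta\sin^2t\tau\dd\theta .
\]
Thus $\int\beta|1-a_\theta|\dd\theta\lesssim1+\Lambda$, where
$\Lambda(\tau,j)=\int\beta(1-\Re a_\theta)\dd\theta$. Also, $S_\theta-\ct^\kappa S_\theta$ has
norm $O(\theta^2)$. By Plancherel and Cauchy--Schwarz,
\[
\int\beta\,|(f,S_\theta h-h)_{\mathcal H}|\dd\theta
\lesssim\|(1+\Lambda)^{1/2}f\|_{\mathcal H}\,\|(1+\Lambda)^{1/2}h\|_{\mathcal H}.
\]
Finally $\|h\|_{\mathcal H}=N_{\delta_0}(h)$. By \eqref{eq:change} and
$1+\ct^{-2\kappa}\ge2\ct^{-\kappa}$,
\[
D_{\delta_0}(h)^2=\int\beta\big[(1+\ct^{-2\kappa})\|h\|_{\mathcal H}^2
-2(h,S_\theta h)_{\mathcal H}\big]\dd\theta\ge2\|\Lambda^{1/2}h\|_{\mathcal H}^2 .\qedhere
\]
\end{proof}

Next we compare the norms $\Tn\cdot_g$ with the norm of $V$.

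\begin{prop}\label{prop:compare}
For $h\in V$ we have $\Tn h_g^2\lesssim\|g\|_{L^1_3}\|h\|_V^2$ and
$\|h\|_{H^s_{\gamma/2}}\lesssim\|h\|_V$.
\end{prop}

\begin{proof}
Let $H=\jb v^{\gamma/2}h$ and $M=\pi^{-3/2}e^{-|v|^2}$. For $g\ge0$ put
\[
E_g=\int g_*(H'-H)^2\dd\nu,\qquad \tilde E_g=\int g_*\jb v^\gamma(h'-h)^2\dd\nu .
\]
We have
$|\jb{v'}^{\gamma/2}-\jb v^{\gamma/2}|\le\jb{v'}^{\gamma/2-1}|v'-v|
\le\theta\jb{v_*}\jb{v'}^{\gamma/2}$.
So $H'-H$ and $\jb v^{\gamma/2}(h'-h)$ differ by at most $\theta\jb{v_*}|H'|$. By
\eqref{eq:change},
\begin{equation}\label{eq:EE}
E_g\lesssim\tilde E_g+\|g\|_{L^1_2}\|H\|_{L^2}^2,\qquad
\tilde E_g\lesssim E_g+\|g\|_{L^1_2}\|H\|_{L^2}^2 .
\end{equation}

\noindent{\bf Step 1. Comparison of $E_g$ with $E_M$.}
With $\xi^\pm=(\xi\pm|\xi|\sigma)/2$, Bobylev's identity \cite[Proposition 1]{ADVW} states that
\[
E_g=\frac1{(2\pi)^3}\iiint b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\,g(z)\,
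\big|\hat H(\xi)-e^{-iz\cdot\xi^-}\hat H(\xi^+)\big|^2\dd z\dd\sigma\dd\xi .
\]
For $p,q\in\mathbb C$, $\zeta\in\R^3$ and $a=e^{-|\zeta|^2/4}$,
\[
\int M(z)|p-e^{-iz\cdot\zeta}q|^2\dd z=a|p-q|^2+(1-a)(|p|^2+|q|^2)
\gtrsim|p-q|^2+\min\{1,|\zeta|^2\}(|p|^2+|q|^2).
\]
For every $z$, $|p-e^{-iz\cdot\zeta}q|^2$ is at most $C\jb z^2$ times the right side. Hence
$E_g\lesssim\|g\|_{L^1_2}E_M$. Moreover
$\int b\min\{1,|\xi^-|^2\}\dd\sigma\gtrsim|\xi|^{2s}$ for $|\xi|\ge1$, so
$\|H\|_{H^s}^2\lesssim E_M+\|H\|_{L^2}^2$.

\smallskip
\noindent{\bf Step 2. The bound $\tilde E_M\lesssim D_\mu(h)^2$.}
Where $|u|\ge1$ we have $M_*\jb v^\gamma\lesssim\mu_*|u|^\gamma$. For $|u|<1$ we use Carleman's
representation (see \cite{Vil}). Fix $v,v'$ and put $d=|v-v'|$. Then $v_*$ ranges over the plane
through $v'$ orthogonal to $v-v'$, with area element ${\rm d}A$, and
\[
b\dd\sigma\dd v_*=\frac{4b}{d\,|u|}\dd A\dd v'
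\asymp d^{-3-2s}\,|u|^{1+2s}\,\mathbf 1_{\{|u|\ge\sqrt2d\}}\dd A\dd v'.
\]
The part $|u|<1$ of the plane has area at most $\pi$, and it contributes only if $\sqrt2d<1$. In
that case the annulus $1\le|u|\le2$ is admissible and has area $3\pi$. Since
$\jb v^\gamma M(y)\lesssim\mu(\tilde y)$ for all $y,\tilde y$ within distance $2$ of $v$, the
contribution of $|u|<1$ to $\tilde E_M$ is bounded by a constant times that of the annulus to
$D_\mu(h)^2$.

\smallskip
Step 2 and \eqref{eq:EE} give $E_M\lesssim\|h\|_V^2$. Since
$D_g(h)^2\le\tilde E_{\jb\cdot|g|}$, both claims follow from \eqref{eq:EE} and Step 1.
\end{proof}

We now insert the weight $w=\jb v^k$. Note that $\|f\|_{L^1_5}\lesssim\|f\|_{L^2_7}$. By
\eqref{eq:weak},
\begin{equation}\label{eq:split}
(Q(g,f),wh)=\underbrace{\int|u|^\gamma g_*\,wf\,(\ct^kh'-h)\dd\nu}_{\mathcal A(g,f,h)}
+\underbrace{\int|u|^\gamma g_*f\,(w'-\ct^kw)h'\dd\nu}_{\mathcal R(g,f,h)} .
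\end{equation}
Since $1-\ct^k\lesssim\theta^2$, Cauchy--Schwarz and \eqref{eq:change} give
\begin{equation}\label{eq:A}
|\mathcal A(g,f,h)-(Q(g,wf),h)|\lesssim N_g(wf)N_g(h).
\end{equation}

\begin{prop}\label{prop:R}
For $k\ge7$,
\[
|\mathcal R(g,f,h)|\le\tfrac34b_2\,N_f(wg)N_f(h)+C\|g\|_{L^1_5}^{1/2}\|f\|_{L^2_k}\Tn h_g .
\]
\end{prop}

\begin{proof}
By \eqref{eq:vprime}, $\jb{v'}^2=X^2(1+2\rho y+y^2)$, where
\[
X=\ct\jb v,\qquad y=\frac{\st\jb{v_*}}X,\qquad
\rho=\frac{|u|\,\omega\cdot v_*}{\jb v\jb{v_*}} .
\]
Here $\int\rho\dd\omega=0$. Also $|\rho|\le1$, because
$|u||\omega\cdot v_*|\le|u\times v_*|=|v\times v_*|$. For $y\ge0$,
\[
|(1+2\rho y+y^2)^{k/2}-1-k\rho y|\le Cy^2+2y^k .
\]
This is clear for large $y$, and it is Taylor's formula for bounded $y$. Therefore
\[
w'-\ct^kw=k\rho\,\ct^{k-1}\st\jb v^{k-1}\jb{v_*}+r,\qquad
|r|\le C\theta^2\jb v^{k-2}\jb{v_*}^2+2\st^kw_* .
\]
In the term containing $\rho$ we may replace $h'$ by $h'-h$. By Cauchy--Schwarz this term
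contributes at most $C\|g\|^{1/2}_{L^1_3}\|f\|_{L^2_k}D_g(h)$. The first part of $r$ contributes
at most $C\|g\|^{1/2}_{L^1_5}\|f\|_{L^2_k}N_g(h)$. For the second part, Cauchy--Schwarz and the
second formula in \eqref{eq:change} give
\[
2\int|u|^\gamma\st^k\,|f|\,|wg|_*\,|h'|\dd\nu
\le2\Big(\int\beta\,\st^{k-(3+\gamma)/2}\dd\theta\Big)N_f(wg)N_f(h).
\]
Finally $2\st^{k-(3+\gamma)/2}\le2\st^5\le\frac34\st^2$, since $\st\le2^{-1/2}$.
\end{proof}

The three propositions and \eqref{eq:A} yield a bound with no loss of weight.

\begin{cor}\label{cor:Q}
For $k\ge7$,
\[
\|Q(g,f)\|_{V_k^*}\lesssim\|g\|_{L^2_7}\|f\|_{V_k}+\|f\|_{L^2_7}\|g\|_{L^2_{k+\gamma/2}} .
\]
In particular $L$ is bounded from $V_k$ to $V_k^*$.
\end{cor}

\section{Coercivity of $L$ with polynomial weights}\label{sec:coercive}

Throughout this section and the next, $k\ge7$ is fixed and $w=\jb v^k$.

\begin{prop}\label{prop:garding}
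There are $c,C,R>0$ such that $(Lf,w^2f)\le-c\|f\|_{V_k}^2+C\|f\|^2_{L^2(|v|\le R)}$ for all
$f\in V_k$.
\end{prop}

\begin{proof}
Put $h=wf$ and apply \eqref{eq:split} to $Q(\mu,f)$ and to $Q(f,\mu)$. From
$2hh'=h^2+h'^2-(h'-h)^2$ and \eqref{eq:change},
\begin{align*}
\mathcal A(\mu,f,h)&=-\frac12\int|u|^\gamma\ct^k\mu_*(h'-h)^2\dd\nu
-N_\mu(h)^2\int\beta\Big(1-\frac{\ct^k+\ct^{k-3-\gamma}}2\Big)\dd\theta\\
&\le-2^{-1-k/2}D_\mu(h)^2-b_2N_\mu(h)^2 ,
\end{align*}
because $\ct^k\le\ct^{k-3-\gamma}\le\ct^2=1-\st^2$. The results of Section~\ref{sec:upper} give
\[
|\mathcal R(f,\mu,h)|\le\tfrac34b_2N_\mu(h)^2+C\|f\|_{L^2_k}\|h\|_V,\qquad
|\mathcal A(f,\mu,h)|+|\mathcal R(\mu,f,h)|\lesssim\|f\|_{L^2_k}\|h\|_V .
\]
Adding, we get $(Lf,w^2f)\le-2c\|f\|^2_{V_k}+C\|f\|^2_{L^2_k}$. It remains to take $R$ large in
$\|f\|^2_{L^2_k}\le CR^{-\gamma}\|f\|_{V_k}^2+C_R\|f\|^2_{L^2(|v|\le R)}$.
\end{proof}

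For $0<\eps\le1$ let
\[
m=\mu+\eps w^{-2},\qquad \|f\|_m^2=\int\frac{|f|^2}m\dd v .
\]
For fixed $\eps$ this norm is equivalent to that of $L^2_k$. Every real power of
$w^2m=\eps+w^2\mu$ is a multiplier of $V$, by Lemma~\ref{lem:V}(b). Since
$\int\jb v^8m\dd v\lesssim1$ and $m\ge\mu$, we have, uniformly in $\eps$,
\begin{equation}\label{eq:unif}
\|f\|_{L^1_4}\lesssim\|f\|_m,\qquad \|\pi f\|_m\lesssim\|f\|_m .
\end{equation}

\begin{prop}\label{prop:mixed}
There are $c_1,C_1>0$ independent of $\eps$, and $c_\eps>0$, such that for all $f\in V_k$,
\[
(Lf,f/m)\le-c_1\|f^\perp\|_m^2-c_\eps\|f\|_{V_k}^2+C_1\eps\|f\|_m^2 .
\]
\end{prop}

\begin{proof}
By density we may take $f\in C_c^\infty$. Let $\phi=f/m$, $f_1=\mu\phi$ and
$f_2=\eps w^{-2}\phi$. Then $f=f_1+f_2$ and $\phi=f_1/\mu=\eps^{-1}w^2f_2$. By \eqref{eq:gap} and
Proposition~\ref{prop:garding},
\begin{align*}
(Lf,\phi)&=(Lf_1,f_1/\mu)+\eps^{-1}(Lf_2,w^2f_2)\\
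&\le-\lambda_0\int\frac{|f_1^\perp|^2}\mu\dd v-c\eps^{-1}\|f_2\|^2_{V_k}
+C\eps^{-1}\|f_2\|^2_{L^2(|v|\le R)} .
\end{align*}
On $|v|\le R$ we have $m\ge\mu\gtrsim1$, so $f_2^2\lesssim\eps^2f^2/m$. The last term is thus at
most $C_1\eps\|f\|_m^2$. By \eqref{eq:unif}, $m\ge\mu$ and $m\ge\eps w^{-2}$,
\[
\|f^\perp\|_m^2\lesssim\|f_1^\perp\|_m^2+\|f_2\|_m^2
\lesssim\int\frac{|f_1^\perp|^2}\mu\dd v+\eps^{-1}\|f_2\|^2_{V_k}.
\]
Finally $f=\eps^{-1}w^2m\,f_2$, so $\|f\|_{V_k}\le C_\eps\|f_2\|_{V_k}$.
\end{proof}

\section{Energy estimates}\label{sec:energy}

\begin{thm}\label{thm:linear}
Let $\fin\in L^2_xL^2_k$, $S\in L^2(0,T;L^2_xV_k^*)$ and $T<\infty$. The problem
\begin{equation}\label{eq:linear}
\del_tf+v\cdot\nabla_xf=Lf+S,\qquad f|_{t=0}=\fin
\end{equation}
has a unique solution $f\in L^2(0,T;L^2_xV_k)$. It lies in $C([0,T];L^2_xL^2_k)$, and
\begin{equation}\label{eq:linest}
\sup_{t\le T}\|e^{\lambda t}f\|_{L^2_xL^2_k}+\|e^{\lambda t}f\|_{L^2(0,T;L^2_xV_k)}
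\le C\Big(\|\fin\|_{L^2_xL^2_k}+\|e^{\lambda t}S\|_{L^2(0,T;L^2_xV_k^*)}\Big)
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $\lambda=0$, with $C$ depending on $T$;
\item[(b)] $\fin$ satisfies \eqref{eq:moments}, $\pi S=0$, and $0<\lambda\le\lambda_k$, with $C$
and $\lambda_k>0$ depending only on $k$ and the kernel.
\end{itemize}
\end{thm}

Here $\pi S$ is defined because $q/w\in H^1_2\subset V$ for every polynomial $q$ of degree at
most $3$.

\begin{proof}
\noindent{\bf Step 1. Existence and (a).}
We use Lions' theorem \cite[Chapter III]{Lions}. Let a normed space $\Phi$ be continuously
embedded in a Hilbert space $H$. Let $a$ be bilinear on $H\times\Phi$, continuous in its first
argument, and such that $a(\phi,\phi)\gtrsim\|\phi\|_\Phi^2$. The theorem says that every
continuous linear form on $\Phi$ equals $a(g,\cdot)$ for some $g\in H$. Take
$H=L^2(0,T;L^2_xV_k)$ and $\Phi=C_c^\infty([0,T)\times\T^3\times\R^3)$, with
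$\|\phi\|_\Phi=\|\phi\|_H+\|\phi(0)\|_{L^2_xL^2_k}$, and
\[
a(g,\phi)=\iint\Big[\big(g,w^2(K-\del_t-v\cdot\nabla_x)\phi\big)-(Lg,w^2\phi)\Big]\dd x\dd t .
\]
For large $K$ this is coercive, by Proposition~\ref{prop:garding}. The linear form
$\int(\fin,w^2\phi(0))\dd x+\iint e^{-Kt}(S,w^2\phi)\dd x\dd t$ yields a solution $f=e^{Kt}g$.
Lemma~\ref{lem:chain} for $wf$, Proposition~\ref{prop:garding} and Gronwall's inequality give
continuity, uniqueness and (a).

\smallskip
\noindent{\bf Step 2. The macroscopic part.}
Assume the conditions in (b). The constants in this step are independent of $\eps$. For
$\eta\in2\pi\ZZ^3$ let $f_\eta,S_\eta$ be the Fourier coefficients in $x$. Fix $\eta\ne0$ and
rotate the velocity coordinates so that $\eta=(|\eta|,0,0)$. Write $[q]=\int qf_\eta\dd v$. For a
polynomial $q$ of degree at most $3$,
\[
\ddt[q]+i|\eta|[v_1q]=(Lf_\eta^\perp+S_\eta,q)
=O\big(\|f_\eta^\perp\|_m+\|S_\eta\|_{V_k^*}\big),
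\]
by \eqref{eq:poly} and \eqref{eq:unif}. Let $(p_0,q_0)=(1,v_1)$, let $q_j=(I-P)(v_1p_j)$ for
$1\le j\le5$, and set
\[
I_\eta=\frac1{|\eta|}\sum_{j=0}^5\Im\big([q_j]\overline{[p_j]}\big).
\]
Then $|I_\eta|\lesssim\|f_\eta\|_m^2$, and
\[
\ddt I_\eta=\sum_{j=0}^5\Re\Big([q_j]\overline{[v_1p_j]}-[v_1q_j]\overline{[p_j]}\Big)
+O\Big(\|f_\eta\|_m\big(\|f_\eta^\perp\|_m+\|S_\eta\|_{V_k^*}\big)\Big).
\]
Up to the same error, we may replace $f_\eta$ in the sum by $\pi f_\eta=\mu\psi$, where
$\psi=A+B\cdot v+\Theta(|v|^2-3)$. The term $j=0$ becomes $|B_1|^2-\Re\big((A+2\Theta)\bar A\big)$.
For $j\ge1$ we then have $[q_j]=0$, and these terms add up to
\[
-\|(I-P)(v_1\psi)\|^2_{L^2(\mu\dd v)}=-\tfrac43|B_1|^2-|B_2|^2-|B_3|^2-10|\Theta|^2 ,
\]
because $(I-P)(v_1\psi)=B_1(v_1^2-\frac13|v|^2)+B_2v_1v_2+B_3v_1v_3+\Theta v_1(|v|^2-5)$. The
total is
\[
-|A+\Theta|^2-9|\Theta|^2-\tfrac13|B_1|^2-|B_2|^2-|B_3|^2\le-c\|\pi f_\eta\|_m^2 .
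\]
By Young's inequality,
\begin{equation}\label{eq:macro}
\ddt I_\eta\le-c_2\|f_\eta\|_m^2+C_2\|f_\eta^\perp\|_m^2+C_2\|S_\eta\|^2_{V_k^*},
\end{equation}
where we may assume $C_2\ge c_2$. For $\eta=0$, conservation and \eqref{eq:moments} give
$\pi f_\eta=0$. So \eqref{eq:macro} holds for $\eta=0$ too, with $I_0=0$.

\smallskip
\noindent{\bf Step 3. The energy functional.}
Let $\mathcal E=\int\|f\|_m^2\dd x+\kappa\sum_\eta I_\eta$. Apply Lemma~\ref{lem:chain} to
$m^{-1/2}f$ and use Proposition~\ref{prop:mixed}. Then add $\kappa$ times the sum of
\eqref{eq:macro} over $\eta$. This gives
\[
\ddt\mathcal E\le\int_{\T^3}\Big[-(2c_1-\kappa C_2)\|f^\perp\|_m^2
-(\kappa c_2-2C_1\eps)\|f\|_m^2-c_\eps\|f\|^2_{V_k}+C_\eps\|S\|^2_{V_k^*}\Big]\dd x .
\]
First fix $\kappa>0$ so small that $\kappa C_2\le2c_1$ and
$\mathcal E\asymp\int\|f\|_m^2\dd x$, uniformly in $\eps$. Then fix $\eps\le\kappa c_2/(2C_1)$.
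Now
\[
\ddt\mathcal E+c\|f\|^2_{L^2_xV_k}\le C\|S\|^2_{L^2_xV_k^*},\qquad
\mathcal E\asymp\|f\|^2_{L^2_xL^2_k}\lesssim\|f\|^2_{L^2_xV_k}.
\]
Multiplying by $e^{2\lambda t}$, with $\lambda$ small, and integrating proves (b).
\end{proof}

\section{Existence, non-negativity and uniqueness}\label{sec:existence}

\subsection{Existence and decay}
Define $Z$ and $Z^*$ as in \eqref{eq:Y}, with $L^2_{k_{|\alpha|}}$ replaced by $V_{k_{|\alpha|}}$
and by $V^*_{k_{|\alpha|}}$. We claim that
\begin{equation}\label{eq:bilinear}
\|Q(g,f)\|_{Z^*}\lesssim\|g\|_Y\|f\|_Z+\|f\|_Y\|g\|_Z .
\end{equation}
Let $|\alpha|=j\le2$ and $k=k_j$. Since $k_0\ge k_1\ge k_2$, Lemma~\ref{lem:V}(b) gives
$\|f\|_{H^j_xV_k}\lesssim\|f\|_Z$. For $\alpha_1+\alpha_2=\alpha$,
\[
\Big\|\,\|\del_x^{\alpha_1}g\|_{L^2_7}\|\del_x^{\alpha_2}f\|_{V_k}\Big\|_{L^2_x}
\lesssim\|g\|_{H^2_xL^2_7}\|f\|_{H^j_xV_k}\lesssim\|g\|_Y\|f\|_Z .
\]
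Here we used the Sobolev embeddings and the H\"older exponents $(\infty,2)$, $(4,4)$, $(2,\infty)$
for $|\alpha_1|=0,1,2$. The same holds with $f$ and $g$ exchanged. The Leibniz rule and
Corollary~\ref{cor:Q} now give \eqref{eq:bilinear}.

For Theorem~\ref{thm:local} let $J=[0,T]$ and $\lambda=0$. For Theorem~\ref{thm:global} let
$J=[0,\infty)$ and $\lambda=\min_j\lambda_{k_j}$. Let $\mathcal X$ be the Banach space of
$f\in C(J;Y)$ with
\[
\|f\|_{\mathcal X}=\sup_J\|e^{\lambda t}f\|_Y+\|e^{\lambda t}f\|_{L^2(J;Z)}<\infty .
\]
For $g\in\mathcal X$, let $\mathcal Tg$ solve \eqref{eq:linear} with $S=Q(g,g)$, and recall that
$\pi S=0$. By uniqueness, applied to each Fourier mode, $\del^\alpha_x\mathcal Tg$ solves
\eqref{eq:linear} with the differentiated data. So \eqref{eq:linest} with $k=k_{|\alpha|}$ and
\eqref{eq:bilinear} give
\[
\|\mathcal Tg\|_{\mathcal X}\le C_0\big(\|\fin\|_Y+\|g\|_{\mathcal X}^2\big),\qquad
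\|\mathcal Tg-\mathcal T\tilde g\|_{\mathcal X}
\le C_0\big(\|g\|_{\mathcal X}+\|\tilde g\|_{\mathcal X}\big)\|g-\tilde g\|_{\mathcal X}.
\]
If $8C_0^2\eps_0\le1$, then $\mathcal T$ is a contraction of the closed ball of radius
$2C_0\|\fin\|_Y$. Its fixed point $f$ solves \eqref{eq:main}, and
$\|f\|_{\mathcal X}\le2C_0\|\fin\|_Y$. Since $V\subset H^s_{\gamma/2}$, this proves existence and
the stated bounds in both theorems.

\subsection{Non-negativity and uniqueness}
Both follow from one estimate. From now on $w=\jb v^7$. Let $\delta_0>0$ be small enough for
Lemma~\ref{lem:gronwall} and Proposition~\ref{prop:weak} below. Choose $\eps_1$ so that
$\|g\|_Y\le\eps_1$ implies $\|g\|_{L^\infty_xL^2_7}\le\delta_0/2$. Decrease $\eps_0$ so that
$2C_0\eps_0\le\eps_1$. Let $f$ be the solution just constructed.

\begin{lem}\label{lem:gronwall}
On an interval $[t_0,t_1]$, let $g\in L^\infty_{t,x}L^2_8$ satisfy
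$\|g\|_{L^\infty_{t,x}L^2_7}\le\delta_0$. Let $h\in L^2_{t,x}V_7$ satisfy $h(t_0)=0$ and, in
integrated form,
\begin{equation}\label{eq:diff}
\frac12\ddt\|h\|^2_{L^2_xL^2_7}\le\int_{\T^3}\big(Lh+Q(g,h)+Q(h,f),\,w^2h\big)\dd x .
\end{equation}
Then $h=0$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:garding} and Corollary~\ref{cor:Q}, the integrand is at most
\[
-(c-C\delta_0)\|h\|^2_{V_7}+C\|h\|_{L^2_7}^2
+C\big(\|g\|_{L^2_8}+\|f\|_{V_7}\big)\|h\|_{L^2_7}\|h\|_{V_7}.
\]
If $C\delta_0\le c/2$, this is at most $C(1+\|g\|^2_{L^2_8}+\|f\|^2_{V_7})\|h\|^2_{L^2_7}$. Since
$\sup_x\|f\|_{V_7}\lesssim\|f\|_Z$ is square integrable in time, Gronwall's inequality applies.
\end{proof}

\noindent{\bf Non-negativity.}
Suppose $\mu+\fin\ge0$. Let $F=\mu+f$, $h=F_-$, $F_+=F+h$ and $g=F_+-\mu$. Then $|g|\le|f|$ and
\[
-Q(F,F)=-Q(F_+,F_+)+Lh+Q(g,h)+Q(h,f).
\]
Since $F_+h=0$, formula \eqref{eq:weak} shows that $(Q(F_+,F_+),w^2h)\ge0$. So
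Lemma~\ref{lem:chain}, applied to $wF$, gives \eqref{eq:diff}. Hence $F_-=0$.

\smallskip
\noindent{\bf Uniqueness.}
Let $g$ be a weak solution on $[t_0,t_1]$ with $g(t_0)=f(t_0)$ and
$\|g\|_{L^\infty_{t,x}L^2_7}\le\delta_0$. By Proposition~\ref{prop:weak}(i),
$g\in L^2_{t,x}V_7$. The difference $h=g-f$ solves
\[
\del_th+v\cdot\nabla_xh=Lh+Q(g,h)+Q(h,f),
\]
and the right side lies in $L^2_{t,x}V_7^*$ by Corollary~\ref{cor:Q}. Lemmas~\ref{lem:chain} and
\ref{lem:gronwall} give $g=f$. This completes the proof of Theorem~\ref{thm:local}.

Finally let $g$ be any weak solution on $[0,\infty)$ with $\mu+g\ge0$ and $g(0)=\fin$. Suppose
that $t_0=\sup\{t:g=f\text{ on }[0,t]\}$ is finite. By weak continuity, $g(t_0)=f(t_0)$. By
Proposition~\ref{prop:weak}(ii), $\|g\|_{L^\infty_xL^2_7}\le\delta_0$ on some interval
$[t_0,t_1]$ with $t_1>t_0$. Then $g=f$ on this interval, a contradiction.
Theorem~\ref{thm:global} is proved.\qed

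\appendix
\section{Dissipation of weak solutions}

Let $J_\delta=e^{\delta\Delta_v}$ for $0<\delta\le1$, with kernel $\varrho_\delta$. We first prove
a commutator estimate of Friedrichs type.

\begin{lem}\label{lem:friedrichs}
For $g\in L^1_3$, $f\in L^2_2$ and $\phi\in V$, uniformly in $\delta$,
\[
|(Q(g,f),J_\delta\phi)-(Q(g,J_\delta f),\phi)|
\lesssim\|f\|_{L^2_1}\Big(\|g\|_{L^1_1}\|\phi\|_{L^2}+\|g\|_{L^1_1}^{1/2}\Tn\phi_g\Big).
\]
\end{lem}

\begin{proof}
Fix $v_*=z$, use $u=v-z$ as the variable, and let $S_\theta$ be as in the proof of
Proposition~\ref{prop:sector}. For fixed $\theta$, the difference equals
\[
\big(|u|^\gamma f,[S_\theta,J_\delta]\phi\big)+(p,S_\theta\phi-\phi),\qquad
p=J_\delta(|u|^\gamma f)-|u|^\gamma J_\delta f .
\]
The mean over circles is a function of the spherical Laplacian, so it commutes with $\Delta$.
Hence $S_\theta J_\delta=J_{\delta/\ct^2}S_\theta$, and $[S_\theta,J_\delta]$ has norm
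$O(\theta^2)$ on $L^2$. The first term therefore contributes at most
$C\jb z\|f\|_{L^2_1}\|\phi\|_{L^2}$.

By Proposition~\ref{prop:sector}, the second term contributes at most
$C\Tn{\,|u|^{-\gamma}p\,}_{\delta_z}\Tn\phi_{\delta_z}$. Differentiate
$p(u)=\int\varrho_\delta(u-y)(|y|^\gamma-|u|^\gamma)f(y)\dd y$. We have
$\big||y|^\gamma-|u|^\gamma\big|\le|u|^{\gamma-1}|u-y|$ and
$\varrho_\delta(y)+|y||\nabla\varrho_\delta(y)|\lesssim\varrho_{2\delta}(y)$, so
$|\nabla p|\lesssim|u|^{\gamma-1}J_{2\delta}|f|$. By Lemma~\ref{lem:V}(a) and Hardy's inequality,
\[
\Tn{\,|u|^{-\gamma}p\,}_{\delta_z}^2\lesssim\int|u|^{-\gamma}\big(p^2+|u|^2|\nabla p|^2\big)\dd u
\lesssim\int|u|^{2-\gamma}|\nabla p|^2\dd u\lesssim\jb z\|f\|^2_{L^2_1}.
\]
Integrate against $|g(z)|\dd z$ and use Cauchy--Schwarz. The argument also shows that the
$\theta$-integral defining $(Q(g,f),J_\delta\phi)$ converges, since $J_\delta f\in V$.
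\end{proof}

\begin{prop}\label{prop:weak}
There is $\delta_0>0$ such that every weak solution $g$ on $[t_0,t_1]$ has the following
properties.
\begin{itemize}
\item[(i)] If $\|g\|_{L^\infty_{t,x}L^2_7}\le\delta_0$, then $g\in L^2(t_0,t_1;L^2_xV_7)$.
\item[(ii)] If $\mu+g\ge0$, then $g(t)\to g(t_0)$ in $L^\infty_xL^2_7$ as $t\downarrow t_0$.
\end{itemize}
\end{prop}

\begin{proof}
Let $G=\mu+g$, $w=\jb v^7$, $h=wG$ and $h_\delta=J_\delta h$. Since $k_2\ge9$, the function $h$ is
bounded in $H^2_xL^2_2\subset L^\infty_xL^2_2$. Constants may depend on this bound and on
$t_1-t_0$, but not on $\delta$. By \eqref{eq:split}, \eqref{eq:A}, Proposition~\ref{prop:R} and
Lemma~\ref{lem:friedrichs}, for $\phi\in H^1_2$,
\[
|(Q(G,G),wJ_\delta\phi)-(Q(G,h_\delta),\phi)|
\lesssim\|\phi\|_{L^2}+\Tn\phi_G+\Tn{J_\delta\phi}_G .
\]
Also, $v\cdot\nabla_xh$ is bounded in $L^2_{x,v}$. Thus, for fixed $\delta$, $h_\delta$ is bounded
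in $L^2_xH^1_2$ and $\del_th_\delta$ is bounded in the dual space. We may therefore test the
equation for $h_\delta$ with $\phi=h_\delta$, and then $J_\delta\phi=h_{2\delta}$. By
\eqref{eq:change},
\[
(Q(G,h_\delta),h_\delta)=-\frac12\int|u|^\gamma G_*(h_\delta'-h_\delta)^2\dd\nu+O(1).
\]
In case (i) put $A_\delta=\|h_\delta\|_V$, and in case (ii) put $A_\delta=\Tn{h_\delta}_G$. In both
cases $\Tn{h_\delta}_G\lesssim A_\delta$, and the last integral is at least
$\frac12A_\delta^2-C$. In case (i) this follows from $G\ge\mu-|g|$ and
Proposition~\ref{prop:compare}, provided $\delta_0$ is small in terms of the kernel only. Hence
\begin{equation}\label{eq:mollified}
\ddt\|h_\delta\|^2_{L^2_{x,v}}+\frac12\int_{\T^3}A_\delta^2\dd x
\le C\int_{\T^3}(1+A_\delta+A_{2\delta})\dd x,\qquad \delta\le\tfrac12 .
\end{equation}
By Young's inequality, the finite quantities $X(\delta)=\iint A_\delta^2\dd x\dd t$ satisfy
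$X(\delta)\le C+\frac12X(2\delta)$. So $X(2^{-n})$ is bounded in $n$.

In case (i), weak compactness gives $h\in L^2_{t,x}V$, as claimed. In case (ii), integrate
\eqref{eq:mollified} over $[t_0,t]$ and let $\delta=2^{-n}\to0$. This gives
\[
\|h(t)\|^2_{L^2_{x,v}}\le\|h(t_0)\|^2_{L^2_{x,v}}+C\sqrt{t-t_0}.
\]
Together with weak continuity, it shows that $h(t)\to h(t_0)$ in $L^2_{x,v}$. Interpolation with
the bound in $H^2_xL^2_v$ gives convergence in $L^\infty_xL^2_v$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADVW} R.~Alexandre, L.~Desvillettes, C.~Villani, B.~Wennberg,
\emph{Entropy dissipation and long-range interactions},
Arch. Ration. Mech. Anal. 152 (2000), 327--355.

\bibitem{AMUXY} R.~Alexandre, Y.~Morimoto, S.~Ukai, C.-J.~Xu, T.~Yang,
\emph{The Boltzmann equation without angular cutoff in the whole space: I, Global existence for
soft potential}, J. Funct. Anal. 262 (2012), 915--1010;
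\emph{II, Global existence for hard potential}, Anal. Appl. 9 (2011), 113--134.

\bibitem{AMSY} R.~Alonso, Y.~Morimoto, W.~Sun, T.~Yang,
\emph{Non-cutoff Boltzmann equation with polynomial decay perturbation}, arXiv:1812.05299.

\bibitem{BM} C.~Baranger, C.~Mouhot,
\emph{Explicit spectral gap estimates for the linearized Boltzmann and Landau operators with hard
potentials}, Rev. Mat. Iberoam. 21 (2005), 819--841.

\bibitem{Caf} R.~Caflisch,
\emph{The fluid dynamic limit of the nonlinear Boltzmann equation},
Comm. Pure Appl. Math. 33 (1980), 651--666.

\bibitem{CDL} C.~Cao, R.~Duan, Z.~Li,
\emph{Time-velocity decay of solutions to the non-cutoff Boltzmann equation in the whole space},
arXiv:2402.02804.

\bibitem{CHJ} C.~Cao, L.-B.~He, J.~Ji,
\emph{Propagation of moments and sharp convergence rate for inhomogeneous non-cutoff Boltzmann
equation with soft potentials}, arXiv:2204.01394.

\bibitem{CG} K.~Carrapatoso, P.~Gervais,
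\emph{Non-cutoff Boltzmann equation with soft potentials in the whole space}, arXiv:2212.04315.

\bibitem{Grad} H.~Grad,
\emph{Asymptotic theory of the Boltzmann equation, II},
Rarefied Gas Dynamics, Vol.~I, Academic Press, 1963, 26--59.

\bibitem{GS} P.~Gressman, R.~Strain,
\emph{Global classical solutions of the Boltzmann equation without angular cut-off},
J. Amer. Math. Soc. 24 (2011), 771--847.

\bibitem{GMM} M.~P.~Gualdani, S.~Mischler, C.~Mouhot,
\emph{Factorization of non-symmetric operators and exponential $H$-theorem},
M\'em. Soc. Math. Fr. 153 (2017).

\bibitem{He} L.-B.~He,
\emph{Sharp bounds for Boltzmann and Landau collision operators},
Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018), 1253--1341.

\bibitem{HTT} F.~H\'erau, D.~Tonon, I.~Tristani,
\emph{Regularization estimates and Cauchy theory for inhomogeneous Boltzmann equation for hard
potentials without cut-off}, arXiv:1710.01098.

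\bibitem{JSWZZ} N.~Jiang, F.~Shao, D.~Wei, Z.~Zhang, K.~Zhou,
\emph{On blow-up for the cut-off Boltzmann equation with very hard potentials}, arXiv:2611.02970.

\bibitem{Kaw} S.~Kawashima,
\emph{The Boltzmann equation and thirteen moments}, Japan J. Appl. Math. 7 (1990), 301--320.

\bibitem{Lions} J.-L.~Lions,
\emph{\'Equations diff\'erentielles op\'erationnelles et probl\`emes aux limites}, Springer, 1961.

\bibitem{LM} J.-L.~Lions, E.~Magenes,
\emph{Non-homogeneous boundary value problems and applications}, Vol.~I, Springer, 1972.

\bibitem{SS} L.~Silvestre, S.~Snelson,
\emph{Solutions to the non-cutoff Boltzmann equation uniformly near a Maxwellian},
arXiv:2106.03909.

\bibitem{Vil} C.~Villani,
\emph{A review of mathematical topics in collisional kinetic theory},
Handbook of Mathematical Fluid Dynamics, Vol.~I, North-Holland, 2002, 71--305.

\end{thebibliography}

\end{document}
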